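\documentclass[reqno,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks[2]

\title[Global optimality of the BCC quantizer]
{\bfseries On global optimality of the BCC quantizer among configurations with a short period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the three-dimensional Gersho conjecture for point configurations that have one short period. If a configuration has volume \(v\) per site and is invariant under a translation of length at most \(2^{1/6}v^{1/3}\), then its mean squared quantization error is at least that of the body-centered cubic lattice of the same density. Among periodic configurations, only BCC attains equality. Nothing is assumed about the number of sites per period, their separation, or their Voronoi incidences. The class contains all lattices and all close-packed stackings. In particular, BCC is the global minimizer among all point sets of the same cardinality on every BCC torus whose period lattice contains a nearest-neighbor vector. The proof combines an inclusion--exclusion bound on a planar Delaunay triangulation with the theorem of Barnes and Sloane and a redistribution of energy across long edges.
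\end{abstract}

\maketitle

\section{Introduction and main results}
A quantizer is a discrete set of sites, and its quadratic error is the mean squared distance from a point of space to the nearest site. We study which arrangements in \(\R^3\) make this error smallest at a given density.

Let \(X\subset\R^3\) be periodic under a lattice \(\Gamma\), with \(N\) sites per period and volume \(v=|\R^3/\Gamma|/N\) per site. Its normalized error is
\begin{equation}\label{eq:G}
 G(X)=\frac1{3Nv^{5/3}}\int_{\R^3/\Gamma}\dist(y,X)^2\,dy .
\end{equation}
This number is invariant under similarities. For the body-centered cubic lattice (BCC),
\[
 \Lambda=\Z^3\cup\bigl(\Z^3+(\tfrac12,\tfrac12,\tfrac12)\bigr),
 \qquad
 G_*:=G(\Lambda)=\frac{19}{192\cdot2^{1/3}}=0.078543\ldots
\]
The three-dimensional form of Gersho's conjecture \cite{Gersho} asserts that \(G(X)\geq G_*\) for every \(X\). Its planar counterpart, the optimality of the hexagonal lattice, is due to Fejes T\'oth \cite{FejesToth}; see also \cite{Gruber}.

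Barnes and Sloane \cite{BarnesSloane} established the conjectured inequality for lattices. Other exponents were recently treated, again for lattices, by Bourne, Cagnetti and Roper \cite{BourneCagnettiRoper} and by Luo \cite{Luo}. Liu \cite{Liu} solved the four-dimensional lattice problem.

Much less is known outside the lattice class. Choksi and Lu \cite{ChoksiLu} bounded the complexity of optimal cells, and Du and Wang \cite{DuWang} gave numerical evidence. Luo and Xie \cite{LuoXie} and Ayd\i n and Iacobelli \cite{AydinIacobelli} proved that BCC is locally optimal under small periodic perturbations. These perturbations preserve the Voronoi incidences. The paper \cite{LuoXie} also contains a global theorem for two sites in a rectangular period cell. To our knowledge, global optimality has not been established in any class that allows arbitrarily many independent sites and arbitrary changes of incidence.

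Our main result is a global theorem of this kind.

\begin{theorem}[Global optimality under one short period]\label{thm:main}
Let \(X\subset\R^3\) be periodic, with volume \(v\) per site. Suppose that \(X\) is invariant under a translation of length \(c\), where
\begin{equation}\label{eq:short}
 0<c\leq2^{1/6}v^{1/3}.
\end{equation}
Then \(G(X)\geq G_*\). Equality holds if and only if \(X\) is similar to \(\Lambda\).
\end{theorem}

Such a set is a union of parallel strings of equally spaced sites. The planar position and the vertical shift of each string are free, and the other two periods may be arbitrarily long. By Gauss's theorem on lattice packings, \(2^{1/6}\) is the smallest constant for which \eqref{eq:short} admits every lattice; see \cite{ConwaySloane}. The class also contains the hexagonal close packing and every other periodic close-packed stacking. For BCC, the shortest period is \(1.091\ldots v^{1/3}\), while \(2^{1/6}=1.122\ldots\). We therefore obtain an exact solution of the \(N\)-point problem on infinitely many tori.

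\begin{corollary}[Global crystallization on tori]\label{cor:torus}
Let \(\Gamma\subset\Lambda\) be a sublattice of index \(N\) containing \((\frac12,\frac12,\frac12)\). Every nonempty \(\Gamma\)-periodic set \(X\) with at most \(N\) sites per period satisfies
\[
 \int_{\R^3/\Gamma}\dist(y,X)^2\,dy\geq\frac{19N}{256}.
\]
Equality holds if and only if \(X\) is congruent to \(\Lambda\).
\end{corollary}

For these periods, the local minimum found in \cite{LuoXie} is thus the global one. The lower bound does not require periodicity in the directions transverse to the strings.

\begin{theorem}[Nonperiodic configurations]\label{thm:nonperiodic}
Let \(X\subset\R^3\) be nonempty, locally finite and invariant under translation by \((0,0,c)\). Put \(Q_R=[-R,R]^2\times[0,c)\). If \eqref{eq:short} holds and
\(\limsup_{R\to\infty}\#(X\cap Q_R)/|Q_R|\leq1/v\), then
\[
 \liminf_{R\to\infty}\frac1{|Q_R|}\int_{Q_R}\dist(y,X)^2\,dy\geq3G_*v^{2/3}.
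\]
\end{theorem}

The hypothesis \eqref{eq:short} is essential to our argument. Gersho's conjecture without it remains open.

The closest earlier result concerns sphere packing. Before the Kepler conjecture was settled, Bezdek, Kuperberg and Makai \cite{BKM} proved it for packings by parallel strings of touching balls. They projected the strings to a plane and reduced the problem to lattices, and we borrow this idea. Two difficulties are specific to quantization. There is no packing constraint to keep the strings apart. Moreover, the energy is not a sum of lattice energies of the projected triangles.

We now describe the reductions. Each horizontal slice of the Voronoi diagram is a planar power diagram, whose incidences change with the height. We bound the energy of every slice from below by inclusion--exclusion on one fixed triangulation, the Delaunay triangulation of the projected strings. The use of Euler characteristics for such bounds goes back to Naiman and Wynn \cite{NaimanWynn} and Edelsbrunner \cite{Edelsbrunner}. Without weights, the resulting expression is the Voronoi functional of Edelsbrunner, Glazyrin, Musin and Nikitenko \cite{EGMN}. After averaging over the height, each triangle contributes an explicit rational function \(F\), given in \eqref{eq:F}.

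A triangle and the short period generate a lattice. If the corresponding Selling parameters are nonnegative, then \(F\) is the exact moment of this lattice, and the theorem of Barnes and Sloane applies. Otherwise \(F\) can fall below the BCC value. This happens for obtuse triangles and for nearly right isosceles ones. We repair the first defect by moving energy across edges, using the Delaunay inequality. We repair the second by retaining a positive term in the inclusion--exclusion bound, which records the flips of the power diagram. A negative term, caused by very close strings, is controlled by a separation estimate for minimizers.

Section~\ref{sec:separation} fixes the normalization and proves the separation estimate. Section~\ref{sec:triangulation} establishes the inclusion--exclusion bound. Section~\ref{sec:ordinary} treats the triangles that need no redistribution. Section~\ref{sec:special} treats the others and proves the theorems. The appendix contains two scalar estimates. Terminating decimals denote exact rational numbers. Every numerical inequality is reduced, by monotonicity or convexity, to a few evaluations of elementary functions.

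\section{Normalization and separation of the strings}\label{sec:separation}
In this section, we state the energy inequality from which all the results follow. We then show that the strings of a minimizer cannot be too close.

Put
\[
 \kappa=36G_*=\frac{57}{16\cdot2^{1/3}},\qquad
 s_*=\frac{4}{95/(16\cdot2^{2/3})-1}=1.45964\ldots
\]
Fix \(c>0\) with \(s:=c^2\leq s_*\). Define \(\gamma,v,\lambda,\mu\) by
\begin{equation}\label{eq:parameters}
 \gamma=s^2,\qquad \lambda=4+s=\tfrac53\kappa v^{2/3},\qquad
 \mu=\frac{2\kappa v^{5/3}}{3c}.
\end{equation}
Thus \(s<1.46\) and \(\gamma<2.131\). The condition \(s\leq s_*\) is equivalent to \eqref{eq:short}, and any pair \((c,v)\) satisfying \eqref{eq:short} can be brought to the form \eqref{eq:parameters} by a dilation. By convexity,
\begin{equation}\label{eq:tangent}
 \kappa(c\Delta)^{2/3}\Delta\geq\lambda\Delta-\mu\qquad(\Delta>0).
\end{equation}

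Let \(\Gamma\) be a lattice with \(\Gamma\cap\R e_3=c\Z e_3\). Its horizontal projection \(\bar\Gamma\) is a planar lattice, whose covolume we denote by \(\mathcal A\). A \(\Gamma\)-periodic set \(X\) is a union of strings
\[
 \{(p_j,c(\varphi_j+n)):n\in\Z\},\qquad p_j\in\R^2,\quad\varphi_j\in\R/\Z .
\]
We call \(\varphi_j\) the phase of the string. The squared distance from \((\xi,cz)\) to this string is
\[
 f_j(\xi,z)=|\xi-p_j|^2+w_j(z),\qquad w_j(z)=s\dist(z-\varphi_j,\Z)^2 .
\]
If \(X\) has \(N\geq1\) sites per period, put
\begin{equation}\label{eq:lagrangian}
 \LL(X)=12\int_{\R^2/\bar\Gamma}\int_0^1\min_jf_j\,dz\,d\xi-\lambda\mathcal A+\mu N .
\end{equation}

\begin{theorem}[Energy inequality]\label{thm:lagrangian}
For every such \(\Gamma\) and \(X\), one has \(\LL(X)\geq0\). If equality holds, then \(X\) is similar to \(\Lambda\).
\end{theorem}

Replacing \(\Gamma\) by \(c\Z e_3+m\Gamma\) multiplies \(\LL\) by \(m^2\). We may therefore assume that all nonzero vectors of \(\bar\Gamma\) have length at least one. Since \(\mu>0\), the functional \(\LL\) attains its minimum over all \(N\) and all \(X\). It suffices to prove Theorem~\ref{thm:lagrangian} for a minimizer, and \emph{from now on \(X\) denotes a minimizer}.

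\begin{lemma}[Bound for the multiplier]\label{lem:mu}
One has
\begin{equation}\label{eq:mu}
 \mu\geq2.0641+0.0891\gamma .
\end{equation}
\end{lemma}
\begin{proof}
The number \(\mu\) is a constant multiple of \((4+s)^{5/2}s^{-1/2}\), so
\[
 \frac{d\mu}{d\gamma}=\frac{\mu(s-1)}{s^2(4+s)} .
\]
This derivative is negative for \(s<1\) and increasing on \([1,5/3]\). At \(s=s_*\) it is less than \(0.0891\), while \(\mu>2.2540\) and \(\gamma<2.1306\).
\end{proof}

The next proof compares \(X\) with two local modifications. Comparisons of this type are used for planar problems in \cite{BPT}.

\begin{lemma}[Separation]\label{lem:separation}
Distinct strings of \(X\) satisfy \(|p_i-p_j|^2\geq0.0675\).
\end{lemma}
\begin{proof}
Suppose that two strings are at horizontal distance \(d\), with \(d^2<0.0675\). They are inequivalent under \(\Gamma\). Choose one site on each, at vertical distance at most \(c/2\). Let \(A_1,A_2\) be the volumes of their Voronoi cells for the measure \(d\xi\,dz\). Let \(\Omega\) be the union of the cells, and put \(A=A_1+A_2\). By minimality, each site is the centroid of its cell.

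First replace the two sites by the centroid of \(\Omega\). Minimality gives
\[
 \mu\leq12\frac{A_1A_2}{A}\Bigl(d^2+\frac s4\Bigr)\leq A\Bigl(3d^2+\frac{3s}4\Bigr).
\]
The function \((2.0641+0.0891s^2)/(0.2025+0.75s)\) decreases on \((0,1.46]\). Hence
\begin{equation}\label{eq:A-large}
 A>1.737 .
\end{equation}

Now place the horizontal origin at the centroid of \(\Omega\). Let \(A(z)\) be the area of the slice of \(\Omega\) at height \(z\) modulo one. The set of heights within distance \(t\) of one of the two phases has measure at most \(4t\). There is therefore a function \(r(z)\), uniformly distributed on \([0,1]\), such that both weights are at least \(sr(z)^2/16\). The contribution of \(\Omega\) to the first term of \eqref{eq:lagrangian} is thus at least
\begin{equation}\label{eq:old-cost}
 12\int_\Omega|\xi|^2-3Ad^2+\frac{3s}4\int_0^1r(z)^2A(z)\,dz .
\end{equation}

Replace the two strings by strings at \(\pm\delta e\) with phases \(\varphi\) and \(\varphi+\frac12\). Here \(\delta^2=0.095\), and the unit vector \(e\) and the phase \(\varphi\) are independent and uniform. At a fixed point \((\xi,z)\), the smaller of the two new squared distances is
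\[
 |\xi|^2+\delta^2+\tfrac12(w_++w_-)-\bigl|2\delta|\xi|\cos\vartheta+s\eta/8\bigr| .
\]
The angle \(\vartheta\) is uniform, \(\eta\) is independent of it and uniform on \([-1,1]\), and \(\frac12(w_++w_-)\) has mean \(s/12\). Multiply the expression inside the absolute value by \(\operatorname{sgn}(\cos\vartheta+\eta/2)\) and average. This shows that the absolute value has mean at least
\[
 \frac{4\delta}\pi\Bigl(\frac{\sqrt3}4+\frac\pi6\Bigr)|\xi|
 +\frac s{4\pi}\Bigl(\frac{\sqrt3}4-\frac\pi{12}\Bigr).
\]
The integral of \(|\xi|\) over a planar set of area \(A(z)\) is at least \(2A(z)^{3/2}/(3\sqrt\pi)\). Comparison with \eqref{eq:old-cost} therefore gives
\[
 3Ad^2\geq\int_0^1\Bigl[1.694A(z)^{3/2}
 -\bigl(1.14+s(0.8366-0.75r^2)\bigr)A(z)\Bigr]dz .
\]
We may increase \(s\) to \(1.46\). Apply \(kA^{3/2}\geq MA-4M^3/(27k^2)\) with \(k=1.694\) and \(M=3.7-1.095r^2\). The mean of \(M^3\) is less than \(38.137\), so
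\[
 3d^2\geq1.3385-\frac{1.969}A>0.204
\]
by \eqref{eq:A-large}. This contradicts \(d^2<0.0675\).
\end{proof}

\section{Inclusion--exclusion and the exact triangle energy}\label{sec:triangulation}
We now bound \(\LL(X)\) from below by a sum over planar triangles. Let \(\TT\) be a \(\bar\Gamma\)-periodic Delaunay triangulation of the points \(p_j\). It has \(2N\) triangles per period.

For \(T\in\TT\), let \(\alpha_1,\alpha_2,\alpha_3\) be its angles and \(\ell_1,\ell_2,\ell_3\) the lengths of the opposite sides. Let \(\rho\) be the squared diameter of its circumcircle, and put
\[
 \Delta=2|T|,\qquad u_i=\ell_i^2,\qquad x_i=\cot\alpha_i,\qquad
 P=x_1+x_2+x_3+x_1x_2x_3 .
\]
For \(\{i,j,k\}=\{1,2,3\}\), we use the elementary identities
\begin{equation}\label{eq:identities}
 \begin{gathered}
 \sum_{i<j}x_ix_j=1,\qquad u_i=\Delta(x_j+x_k)=\frac\rho{1+x_i^2},\qquad
 \Delta=\frac12\sum_iu_ix_i,\\
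 \Delta^2P=\frac14\sum_iu_i^2(3x_i+x_i^3)=\Delta(u_1+u_2+u_3-\rho).
 \end{gathered}
\end{equation}
If \(x,x'\) are the cotangents of the two angles opposite an edge, the Delaunay property says that
\begin{equation}\label{eq:delaunay}
 x+x'\geq0 .
\end{equation}
In particular, if \(x<0\), then the second triangle has \(\rho'\geq\rho\).

The phases at the vertices of \(T\) cut \(\R/\Z\) into three arcs. Let \(t_i\) be the length of the arc joining the phases at the ends of side \(i\), so that \(t_1+t_2+t_3=1\). Put
\[
 a_i=t_i(1-t_i)\in[0,\tfrac14],\qquad\tau=t_1t_2t_3 .
\]
The number \(a_i\) depends only on the edge. Define
\begin{align}
 F(T)&=s\Delta+\Delta^2P-\gamma\sum_ix_ia_i^2+\frac{2s^3\tau^2}\Delta,\label{eq:F}\\
 L(T)&=F(T)-\lambda\Delta+\mu-\sum_ih(u_i)(1+x_i^+),\qquad
 h(u)=\frac{(0.365-u)_+^4}{2.92\,u},\label{eq:L}
\end{align}
where \(x^+=x_+=\max\{x,0\}\). We call a side \emph{short} if \(u<0.365\). Only short sides contribute to the last sum.

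An edge \(e=p_jp_k\), with adjacent triangles \(p_ip_jp_k\) and \(p_lp_jp_k\), is \emph{admissible} if the four angles at \(p_j,p_k\) are acute and none of the other four sides is short. The two triangles then form a convex quadrilateral. Write the intersection of its diagonals as
\(\beta_jp_j+\beta_kp_k=\beta_ip_i+\beta_lp_l\), with \(\beta_j+\beta_k=\beta_i+\beta_l=1\). With \(D=\Delta+\Delta'\), put
\begin{equation}\label{eq:J}
 \begin{gathered}
 \delta_e(z)=\beta_jw_j+\beta_kw_k-\beta_iw_i-\beta_lw_l-(x+x')\frac{\Delta\Delta'}D,\\
 J(e)=\frac{16}D\int_0^1\delta_e(z)_+^3\,dz .
 \end{gathered}
\end{equation}

\begin{proposition}[Triangle bound]\label{prop:triangle}
For every periodic set \(\mathcal M\) of admissible edges,
\begin{equation}\label{eq:triangle-bound}
 2\LL(X)\geq\sum_{T\in\TT/\bar\Gamma}L(T)+\sum_{e\in\mathcal M/\bar\Gamma}J(e).
\end{equation}
\end{proposition}

For a point \((\xi,z)\) and a level \(\zeta\geq0\), let \(S=\{j:f_j(\xi,z)\leq\zeta\}\). Let \(\chi(S)\) be the Euler characteristic of the subcomplex of \(\TT\) induced by this finite set. We first compute the main term of the bound.

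\begin{lemma}[Exact inclusion--exclusion integral]\label{lem:integral}
One has
\[
 24\int_{\R^2/\bar\Gamma}\int_0^1\int_0^\infty\bigl(1-\chi(S)\bigr)\,d\zeta\,dz\,d\xi
 =\sum_{T\in\TT/\bar\Gamma}F(T).
\]
\end{lemma}
\begin{proof}
Fix \(z\). For almost every \(\xi\), the values \(f_j\) are distinct. Then \(\chi(S)=\sum_{j\in S}\iota_j(\xi)\), where
\[
 \iota_j=1-\#\{\text{edges }ji:f_i<f_j\}+\#\{\text{triangles }jik:f_i,f_k<f_j\}.
\]
For \(T=jik\), let \(C\) be the cone of \(T\) at \(p_j\). Put \(H_i=\{f_i<f_j\}\), and let \(N_i\) be the side of the line \(p_jp_i\) that contains \(T\). Define \(H_k,N_k\) in the same way, and set
\[
 \omega_{T,j}=\one_C-\one_{H_i\cap N_i}-\one_{H_k\cap N_k}+\one_{H_i\cap H_k}.
\]
Then \(\iota_j=\sum_{T\ni j}\omega_{T,j}\). The unbounded rays in the boundaries of the four sets cancel, and \(\omega_{T,j}\) vanishes at infinity. It is therefore the winding number of a quadrilateral. Its vertices are \(p_j\), the point of the line \(p_jp_i\) where \(f_i=f_j\), the point where \(f_i=f_j=f_k\), and the point of the line \(p_jp_k\) where \(f_k=f_j\). The three quadrilaterals of \(T\) add up to \(\one_T\). Hence \(\sum_j\iota_j=1\), and
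\[
 \int_0^\infty(1-\chi(S))\,d\zeta=\sum_j\iota_jf_j .
\]
It remains to show that \(\Phi(w)=24\sum_{j\in T}\int\omega_{T,j}f_j\,d\xi\) has average \(F(T)\) over \(z\).

Label the vertices of \(T\) by \(1,2,3\), with vertex \(i\) opposite side \(i\). At \(w=0\), integration over six signed right triangles gives \(\Phi(0)=\frac14\sum u_i^2(3x_i+x_i^3)=\Delta^2P\). The moving boundary terms cancel, so \(\partial\Phi/\partial w_j\) is \(24\) times the signed area of the quadrilateral at \(p_j\). This area is
\[
 \frac{2ee'-(e^2+e'^2)\cos\alpha_j}{2\sin\alpha_j},\qquad
 e=\frac{u_k+w_i-w_j}{2\ell_k},\quad e'=\frac{u_i+w_k-w_j}{2\ell_i}.
\]
Let \(A_j\) be its value at \(w=0\), so that \(\sum_jA_j=\Delta/2\). Expand in \(w\), use \(x_i+x_j=u_k/\Delta\), and integrate. This gives
\[
 \Phi=\Delta^2P+24\sum_jA_jw_j+\frac\Pi{2\Delta}
 -\sum_{i<j}\Bigl(3x_k(w_i-w_j)^2+\frac{(x_i-x_j)(w_i-w_j)^3}{2u_k}\Bigr),
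\]
where \(\Pi=\prod_j(2w_j-w_i-w_k)\).

Each \(w_j\) has mean \(s/12\). The difference \(w_i-w_j\) is continuous with two affine branches, and it is uniformly distributed on \([-sa_k,sa_k]\). Its square has mean \(\gamma a_k^2/3\), and its cube has mean zero.

The antipodes of the three phases cut the circle into arcs of lengths \(t_1,t_2,t_3\). Put \(m_i=t_jt_k\). On the arc of length \(t_1\), there is an affine parameter \(n\in[-t_1,t_1]\) in which the three factors of \(\Pi/s^3\) are
\[
 (t_2-t_3)n-2m_1,\qquad m_1-(2t_2+t_3)n,\qquad m_1+(t_2+2t_3)n .
\]
The integral of their product over this arc is \(\tau(a_1^2-2m_1^2+2t_1\tau)\). Since \(\sum a_i^2-2\sum m_i^2=2\tau\), the mean of \(\Pi\) is \(4s^3\tau^2\). This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
Call \(e\in\mathcal M\) \emph{active} if its endpoints lie outside \(S\) and both opposite vertices lie in \(S\). No triangle has two active sides. We may thus flip all active edges simultaneously and obtain a triangulation \(\TT'\). If \(n(S)\) edges are active, the subcomplex of \(\TT'\) induced by \(S\) has Euler characteristic \(\chi(S)-n(S)\). Let \(b(S)\) be the number of bounded components of its complement in the plane. Euler's formula gives
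\[
 \one_{\{S\ne\emptyset\}}\leq\chi(S)-n(S)+b(S).
\]
Consequently,
\begin{equation}\label{eq:pointwise}
 \min_jf_j\geq\int_0^\infty\bigl(1-\chi(S)+n(S)-b(S)\bigr)\,d\zeta .
\end{equation}

Consider first one edge \(e\in\mathcal M\). The combination \(\beta_jf_j+\beta_kf_k-\beta_if_i-\beta_lf_l\) is independent of \(\xi\). Evaluation at the circumcenter of \(p_ip_jp_k\) shows that it equals \(\delta_e(z)\). In the variables \((\xi,\zeta-|\xi|^2)\), the set where \(e\) is active is a tetrahedron. The map to \((\zeta-f_i,f_j-\zeta,f_k-\zeta)\) has Jacobian \(4\Delta\), and \(\beta_l=\Delta/D\). The volume of the tetrahedron is therefore
\[
 \frac{(\delta_e)_+^3}{24\beta_i\beta_j\beta_k\beta_lD}\geq\frac{16(\delta_e)_+^3}{24D}.
\]
This produces the terms \(J(e)\).

We next bound \(b(S)\). Each bounded complementary component contains a vertex. Choose a vertex \(p_j\) in it that is farthest from \(\xi\); we may assume \(p_j\ne\xi\). The direction \(p_j-\xi\) lies in the angle at \(p_j\) of some triangle \(T\in\TT\). Let \(p_jp_i\) be the side of this angle that is nearer to the direction. Then \(\langle p_j-\xi,p_i-p_j\rangle>0\), so \(p_i\) is farther from \(\xi\) than \(p_j\).

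The edge \(p_jp_i\) has not been flipped. Otherwise the third vertex \(p_k\) of \(T\) would belong to \(S\), while admissibility would give
\(f_k-f_j\geq|p_k-p_j|^2-s/4\geq0\). This contradicts \(j\notin S\). It follows from the choice of \(p_j\) that \(i\in S\). Thus \(f_i\leq\zeta<f_j\).

Let \(\alpha\) be the angle of \(T\) at \(p_j\), and put \(u=|p_i-p_j|^2\). We have
\[
 f_j-f_i=w_j-w_i-u-2\langle p_j-\xi,p_i-p_j\rangle .
\]
The integral of its positive part over the relevant sector, which has opening \(\alpha/2\), equals
\(\tan(\alpha/2)(w_j-w_i-u)_+^3/(24u)\). After multiplication by \(24\), the average over \(z\) is at most
\[
 \tan(\alpha/2)\frac{(s/4-u)_+^4}{2su}\leq\tan(\alpha/2)h(u).
\]
The total loss from \(b(S)\) attributed to \(T\) is therefore at most
\begin{equation}\label{eq:holes}
 \sum_i\tan(\alpha_i/2)\bigl(h(u_j)+h(u_k)\bigr)\leq\sum_ih(u_i)(1+x_i^+).
\end{equation}
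To check this inequality, suppose first that \(T\) is not obtuse. Convexity gives
\[
 \tan(\alpha_j/2)+\tan(\alpha_k/2)\leq1+\tan(\pi/4-\alpha_i/2)\leq1+x_i .
\]
If \(\alpha_1>\pi/2\), then \(\tan(\alpha_2/2)+\tan(\alpha_3/2)\leq1\) and \(\tan(\alpha_1/2)\leq(x_2+x_3)/2\). Since \(h(u_i)\) and \(x_i\) both decrease with the side length, the obtuse vertex contributes at most \(h(u_2)x_2+h(u_3)x_3\). This proves \eqref{eq:holes}.

Finally, integrate \eqref{eq:pointwise}, apply Lemma~\ref{lem:integral}, and use \(\sum_T\Delta=2\mathcal A\).
\end{proof}

\section{Ordinary triangles}\label{sec:ordinary}
Put
\[
 u_0=2-\gamma/12 .
\]
An edge is \emph{long} if its squared length is at least \(u_0\). It is \emph{special} if it is long, or if it lies opposite the obtuse angle of a triangle with \(\rho\geq2\). A triangle is \emph{ordinary} if it has no special side. Thus an ordinary triangle has all \(u_i<u_0<2\), and it has \(\rho<2\) if it is obtuse. The main result of this section is the following.

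\begin{proposition}[Ordinary triangles]\label{prop:ordinary}
Every ordinary triangle satisfies \(L(T)\geq0\). Equality is possible only if \(u_i=8s/9\) and \(t_i=1/3\) for \(i=1,2,3\).
\end{proposition}

Throughout the section, \(u_1\geq u_2\geq u_3\). We put \(q_i=\Delta x_i\) and call \(T\) \emph{reduced} if \(q_i\geq st_jt_k\) for all \(i\).

\begin{lemma}[Reduced triangles]\label{lem:reduced}
If \(T\) is reduced, then \(F(T)\geq\lambda\Delta-\mu\). Equality forces \(u_i=8s/9\) and \(t_i=1/3\) for all \(i\).
\end{lemma}
\begin{proof}
We use the following theorem of Barnes and Sloane \cite{BarnesSloane}. Let \(b_0,\dots,b_3\) generate a three-dimensional lattice, with \(\sum b_i=0\) and Selling parameters \(\pi_{ij}=-\langle b_i,b_j\rangle\geq0\) for \(i\ne j\). Let \(D_0\) be its squared covolume, and put
\begin{gather*}
 S_1=\sum_{i<j}\pi_{ij},\qquad
 S_2=\pi_{01}\pi_{02}\pi_{13}\pi_{23}+\pi_{01}\pi_{03}\pi_{12}\pi_{23}
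 +\pi_{02}\pi_{03}\pi_{12}\pi_{13},\\
 K=\sum\pi_{01}\pi_{02}\pi_{03}(\pi_{12}+\pi_{13}+\pi_{23}),
\end{gather*}
where the last sum runs over the four choices of the distinguished index. The normalized error of the lattice is
\[
 \frac{D_0S_1+2S_2+K}{36D_0^{4/3}}\geq G_* .
\]
Equality holds only for BCC, that is, when all \(\pi_{ij}\) are equal.

By homogeneity, take \(c=1\) for the following computation. Let \(e_1',e_2',e_3'\) be the cyclically oriented side vectors of \(T\). Choose \(b_0=(0,-1)\) and \(b_i=(e_i',t_i)\). Then
\[
 \pi_{0i}=t_i,\qquad\pi_{jk}=q_i-t_jt_k,\qquad D_0=\Delta^2=\sum_{i<j}q_iq_j .
\]
With \(E=\sum_{i<j}t_it_j\), expansion gives
\[
 S_1=1+\sum_iq_i-E,\qquad
 2S_2+K=q_1q_2q_3+E\Delta^2-\sum_iq_ia_i^2+2\tau^2 .
\]
Thus \(F(T)=(D_0S_1+2S_2+K)/\Delta\). Restoring the scale, we obtain \(F(T)\geq\kappa(c\Delta)^{2/3}\Delta\), and \eqref{eq:tangent} proves the inequality. The Selling parameters are all equal exactly when \(t_i=1/3\) and \(q_i=4s/9\).
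\end{proof}

\begin{lemma}[Triangles with a short side]\label{lem:short}
An ordinary triangle with \(u_3<0.365\) satisfies \(L(T)>0\).
\end{lemma}
\begin{proof}
Since \(\sum x_i^+\geq\sqrt3>16\cdot0.0891\), formulas \eqref{eq:mu} and \eqref{eq:identities} give
\[
 L(T)\geq2.2539-\Theta-\sum_i\bigl(0.1332x_i^++h(u_i)(1+x_i^+)\bigr),
 \qquad\Theta=\Delta\Bigl(4+\rho-\sum_iu_i\Bigr).
\]
We show that the subtracted quantity is less than \(2.22\). By Lemma~\ref{lem:separation}, \(\ell_3\) lies in the interval \(I=[\sqrt{0.0675},\sqrt{0.365}]\). On \(I\), the function \(h(\ell^2)\) is nonnegative, decreasing and convex, and \(h(0.0675)<0.03975\).

Suppose that \(T\) is not obtuse. Then \(\sum u_i\geq2\rho\) and \(\Delta\leq\sqrt\rho\,\ell_3\). Hence \(\Theta\leq\sqrt\rho(4-\rho)\ell_3\leq3.08\ell_3\). The inequalities \(\rho\leq u_1/\cos^2(\alpha_3/2)\) and \(\sin^2\alpha_3=u_3/\rho\) imply \(\rho<2.11\). Also \(x_1+x_2\leq\tan\alpha_3\), so
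\[
 \sum_ix_i\leq\frac1{\sin\alpha_3\cos\alpha_3}\leq\frac{1.6}{\ell_3}.
\]
Here the last bound follows from \(\rho<2.11\) if \(\alpha_3\leq\pi/4\), and from \(\alpha_3\leq\pi/3\) otherwise. The subtracted quantity is thus at most
\[
 3.08\ell_3+0.2132/\ell_3+h(u_3)(3+1.6/\ell_3).
\]
This function is convex on \(I\). Its endpoint values are less than \(1.99\) and \(2.215\).

Suppose now that \(T\) is obtuse, so that \(\rho<2\). Sides \(2\) and \(3\) contribute at most \(\psi(u_2)\) and \(\psi(u_3)\), where
\[
 \psi(u)=(0.1332+h(u))\sqrt{2/u-1}+h(u).
\]
The function \(\psi\) is decreasing. For \(\ell\in I\), it is convex both in \(\ell\) and in \(u=\ell^2\). Moreover,
\[
 \psi(0.0675)<0.966,\qquad\psi(0.365)<0.282,\qquad\psi(0.8)<0.164 .
\]
Since \(u_1=\rho\sin^2\alpha_1\),
\[
 \Theta\leq\ell_2\ell_3\sin\alpha_1\,(6-u_2-u_3-2\sin^2\alpha_1).
\]
If \(u_2<0.365\), then \(\Theta\leq4\ell_2\ell_3\leq2u_2+2u_3\). Convexity gives \(2u+\psi(u)<1.101\) on \([0.0675,0.365]\). Side \(1\) contributes at most \(h(0.135)<0.008\), so the total is less than \(2.22\).

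If \(u_2\geq0.365\), side \(1\) contributes nothing. Maximizing over \(\sin\alpha_1\) gives
\[
 \Theta\leq0.2722\,\ell_2\ell_3(6-u_2-u_3)^{3/2}.
\]
The right side is concave in \(\ell_3\). Let \(\Theta_0\) be its value at the right endpoint of \(I\). We have \(\Theta_0<1.564\) for \(u_2\leq0.8\), and \(\Theta_0<1.696\) for all \(u_2<2\). The tangent line at that endpoint is at most \(0.602\,\Theta_0\) at the left endpoint. Its sum with \(\psi(u_3)\) is convex, so it is enough to examine the two endpoints. The total is at most
\[
 \max\{\Theta_0+0.282,\ 0.602\,\Theta_0+0.966\}+\psi(u_2)<2.2
\]
both for \(u_2\leq0.8\) and for \(u_2\geq0.8\).
\end{proof}

For the remaining triangles, we eliminate the phases. Put
\[
 x=x_1,\qquad m=x_2+x_3=\frac{u_1}\Delta,\qquad
 L_0=\mu+\Delta^2\bigl(2x+m(1-x^2)\bigr)-4\Delta-\frac{\gamma m}{16}.
\]
The coefficient of \(\Delta^2\) equals \(P\), because \(x_2x_3=1-xm\).

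\begin{lemma}[Elimination of the phases]\label{lem:phases}
Suppose that \(T\) has no short side.
\begin{enumerate}
\item[(a)] If \(xm\leq1/3\), then \(L(T)\geq L_0\).
\item[(b)] If \(T\) is neither obtuse nor reduced, then \(L(T)\geq L_0-0.0086/\Delta\).
\item[(c)] If in addition \(q_2\geq0.417\), then \(L(T)\geq L_0-0.0016/\Delta\).
\end{enumerate}
\end{lemma}
\begin{proof}
Put \(r_i=|\frac12-t_i|\) and
\begin{equation}\label{eq:pi}
 \varpi_i=\tfrac1{16}-a_i^2=r_i^2(\tfrac12-r_i^2).
\end{equation}
The function \(t(1-t)\) is subadditive on \(\R/\Z\), and \(t_1=(\frac12-t_2)+(\frac12-t_3)\). Since \(r_i^2(1-r_i)^2\leq2\varpi_i\), we obtain \(a_1\leq\sqrt{2\varpi_2}+\sqrt{2\varpi_3}\). By Cauchy--Schwarz,
\begin{equation}\label{eq:frustration}
 q_2\varpi_2+q_3\varpi_3\geq\frac{q_2q_3}{2(q_2+q_3)}\,a_1^2 .
\end{equation}
If \(xm\leq1/3\), then \(x_2x_3\geq2xm\), and the right side is at least \(q_1a_1^2\). This proves (a).

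In case (b), choose \(i\) with \(q_i<st_jt_k\). Put \(t=t_i\) and \(n=t_jt_k\). Then
\[
 \gamma q_ia_i^2-2s^3\tau^2\leq s^3t^2n\bigl((1-t)^2-2n\bigr)
 \leq\frac{s^3t^2(1-t)^4}8\leq\frac{2s^3}{729}<0.0086 .
\]
Also \(x_ja_j^2+x_ka_k^2\leq m/16\). This proves (b).

In case (c), \(q_3\geq q_2>s/4\), so \(i=1\). Using \eqref{eq:frustration} as well, the error multiplied by \(\Delta\) is at most
\[
 s^3t^2(1-t)^2\bigl((1-t)^2/8-0.071\bigr).
\]
The bracket is positive only for \(t<t_0=1-\sqrt{0.568}\). There the expression is at most \(s^3t^2(t_0-t)(2-t_0)/8\leq0.0005s^3\).
\end{proof}

Put \(y=\tan(\alpha_1/2)=\sqrt{1+x^2}-x\). Then \(m\geq2y\), with equality exactly when \(u_2=u_3\). In that case \(L_0\) equals
\begin{equation}\label{eq:I}
 I(y,\Delta)=\mu+\Delta^2P_y-4\Delta-\frac{\gamma y}8,\qquad
 P_y=\frac1{2y}+2y-\frac{y^3}2 .
\end{equation}
In general,
\begin{equation}\label{eq:L0-I}
 L_0=I(y,\Delta)+(m-2y)\bigl(\Delta^2(1-x^2)-\gamma/16\bigr).
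\end{equation}
The required bounds for \(I\) are proved in Lemma~\ref{lem:isosceles}.

\begin{proof}[Proof of Proposition~\ref{prop:ordinary}]
By Lemmas~\ref{lem:reduced} and~\ref{lem:short}, we may assume that \(T\) is not reduced and has no short side. We prove that \(L(T)>0\).

\emph{Obtuse triangles.} Here \(L(T)\geq L_0\). Keep \(u_1\) and \(x\) fixed, and increase \(\Delta\) until the triangle becomes isosceles. Along this deformation,
\[
 \frac{\partial L_0}{\partial\Delta}
 =4x\Delta+u_1(1-x^2)-4+\frac{\gamma u_1}{16\Delta^2}<0 .
\]
Indeed, \(u_1<2\), and \(u_1/\Delta^2\) decreases from \(\rho/(u_2u_3)\leq2/0.365^2\). The legs of the final triangle have squared length \(\rho/(1+y^2)\geq0.365\), so \(y<2.117\). Lemma~\ref{lem:isosceles}(c) applies.

\emph{Non-obtuse triangles with \(\Delta\leq0.85\).} We have \(0\leq x\leq3^{-1/2}\) and \(P\geq P_y>1.92\). If \(\Delta\geq0.45\), the last term of \eqref{eq:L0-I} is nonnegative. Lemmas~\ref{lem:phases}(b) and~\ref{lem:isosceles}(a) then give \(L(T)>0.026-0.0086/0.45>0\).

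Suppose that \(\Delta<0.45\). Since \(\rho<8/3\) and no side is short, we have \(x_3<2.52\), \(x_2\leq1\) and \(\Delta>0.31\). Hence
\[
 L(T)\geq\mu-0.22\gamma-1.42-0.03>0 .
\]

\emph{Non-obtuse triangles with \(\Delta>0.85\).} As \(T\) is not reduced, \(q_1<s/4\). Thus \(x<s/3.4<0.43\) and \(y>0.658\). If \(y<0.713\), then \(x>0.3447\), and hence \(\gamma>1.37\). Moreover, \(2y\Delta\leq u_1<u_0\). Lemma~\ref{lem:isosceles}(b),(c) therefore gives \(I(y,\Delta)>0\), and \(I(y,\Delta)>0.0027\) if \(y\leq0.825\). By \eqref{eq:L0-I},
\[
 L_0\geq I(y,\Delta)+0.45(m-2y).
\]
If \(m-2y\geq0.03\), we conclude by Lemma~\ref{lem:phases}(b). If \(xm\leq1/3\), we conclude by Lemma~\ref{lem:phases}(a).

In the remaining case, \(1-y^2=2xy>1/3-0.03x\), so \(y<0.825\). The numbers \(x_2+x\) and \(x_3+x\) have product \(1+x^2\) and sum less than \(2\sqrt{1+x^2}+0.03\). Hence \(x_2\geq y-0.167\), and \(q_2\geq0.417\). Lemma~\ref{lem:phases}(c) gives \(L(T)>0.0027-0.0016/0.85>0\).
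\end{proof}

\section{Special edges and proof of the main results}\label{sec:special}
A triangle with a special side may have \(L(T)<0\). We show that the deficit is always recovered from its neighbors or from the terms \(J(e)\).

\begin{proposition}[Redistribution across special edges]\label{prop:special}
Suppose that \(\TT\) has a special edge. There is a periodic set \(\mathcal M\) of admissible edges such that
\[
 \sum_{T\text{ not ordinary}}L(T)+\sum_{e\in\mathcal M}J(e)>0,
\]
where the sums are taken modulo \(\bar\Gamma\).
\end{proposition}

We first write \(L(T)\) as a sum over sides. Put
\[
 \nu=1+\frac\gamma8,\qquad B=1+\frac\gamma{16}-\frac{\nu\pi}4,\qquad
 \varepsilon=2+\frac\gamma8-\mu .
\]
Lemma~\ref{lem:mu} gives
\begin{equation}\label{eq:epsilon}
 B>0.1385,\qquad\varepsilon\leq0.0359\gamma-0.0641<0.0125 .
\end{equation}
For a side with data \(u,a,x\), define
\begin{equation}\label{eq:U}
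 \begin{gathered}
 U(x)=\tfrac14u^2(3x+x^3)-(2u+\gamma a^2)x+\nu\arctan x,\\
 \widehat U(x)=U(x)-h(u)(1+x^+),\qquad\sigma=\widehat U(x)+B .
 \end{gathered}
\end{equation}
The function \(U\) is odd and depends only on the edge. Since \(\sum_i\arctan x_i=\pi/2\), formulas \eqref{eq:identities}--\eqref{eq:L} give
\[
 L(T)\geq-\varepsilon+2B+\sum_i\widehat U_i(x_i).
\]
Lemma~\ref{lem:side} shows that \(\sigma\geq0\) whenever \(x\geq0\), and it gives the finer bounds used below.

Let \(T\) have \(k\geq1\) special sides. If \(T\) is obtuse, its longest side is special. This is clear if \(T\) has a long side. Otherwise \(T\) has \(\rho\geq2\), by the definition or by \eqref{eq:delaunay}. Thus every other side has \(x\geq0\). Assign to each special side of \(T\) the \emph{share}
\[
 R(T)=\frac1k\Bigl(-\varepsilon+(k-1)B+\sum_{\text{sides not special}}\sigma\Bigr).
\]
Then \(L(T)\geq\sum_{\text{special sides}}(\widehat U(x)+R(T))\). If \(k\geq2\), we have \(R(T)>0.063\). If \(k=1\), we have \(R(T)\geq-\varepsilon\). It is enough to prove that every special edge \(e\), with adjacent triangles \(T,T'\), satisfies
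\begin{equation}\label{eq:edge}
 \widehat U(x)+\widehat U(x')+R(T)+R(T')+\one_{\mathcal M}(e)J(e)>0 .
\end{equation}

\begin{lemma}[Special edges that are not long]\label{lem:obtuse-edge}
Such an edge satisfies \eqref{eq:edge} without the last term.
\end{lemma}
\begin{proof}
Let \(T\) be the obtuse triangle, so that \(x<0\) and \(\rho\geq2\). Its acute angles \(\alpha_2\geq\alpha_3\) have sines at least \(\sqrt{0.0675/\rho}\). Hence
\begin{equation}\label{eq:u-lower}
 u=\rho\sin^2(\alpha_2+\alpha_3)\geq0.27(1-0.0675/\rho)>0.26,\qquad h(u)<0.0002 .
\end{equation}
Put \(W(\xi)=U(\xi)-h(u)\xi\) for real \(\xi\). Then
\[
 \widehat U(x)+\widehat U(x')=W(x')-W(|x|)-h(u)(2+|x|),\qquad x'\geq|x| .
\]
Writing \(\varrho=u(1+\xi^2)\), we have
\[
 W'(\xi)\geq u\Bigl(\frac{3\varrho}4-2+\frac\nu\varrho\Bigr)-\frac\gamma{16}-h(u).
\]
The right side increases for \(\varrho\geq2\). At \(\varrho=2\), it equals \(\gamma(u-1)/16-h(u)\). It is therefore nonnegative if \(u\geq1\), and it is positive if \(\varrho\geq3\). For \(0.26<u<1\), it starts above \(-0.099\), and its derivative in \(\xi\) is
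\[
 2u^2\xi\bigl(\tfrac34-\nu/\varrho^2\bigr)\geq0.866\,u^{3/2}\sqrt{2-u}>0.151 .
\]
Consequently,
\begin{equation}\label{eq:dip}
 W(x')-W(|x|)\geq
 \begin{cases}0,&u\geq1\text{ or }\rho\geq3,\\-0.033,&\text{in all cases.}\end{cases}
\end{equation}

Suppose that \(T\) has another special side. That side is not long, so its squared length exceeds \(0.26\) by \eqref{eq:u-lower}. If \(u<0.365\), then both acute angles of \(T\) have cosine greater than \(0.9\), and
\(\sqrt u>0.9(\sqrt{0.26}+\sqrt{0.0675})>0.69\). This is impossible, so \(h(u)=0\). The left side of \eqref{eq:edge} exceeds \(-0.033+0.063-0.0125>0\).

We may now assume that \(R(T)=-\varepsilon+\sigma_2+\sigma_3\). Then
\(R(T)+R(T')\geq\sigma_2+\sigma_3-2\varepsilon^+\), where \(2\varepsilon^+<0.025\).

If \(u<1\), then \(\alpha_2+\alpha_3<\pi/4\), so \(x_3>2.4\). Also \(|x|\leq x_3\). For \(\rho<3\), Lemma~\ref{lem:separation} gives \(x_3<6.7\), and Lemma~\ref{lem:side}(c) gives \(\sigma_3\geq0.07\). For \(\rho\geq3\), it gives \(\sigma_3\geq0.03+0.0002x_3\). In both cases \eqref{eq:edge} follows from \eqref{eq:u-lower} and \eqref{eq:dip}.

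If \(u\geq1\), it remains to show that \(\sigma_2+\sigma_3>2\varepsilon^+\). The left side is positive because \(x_3>1\). We may thus assume \(\varepsilon>0\), so that \(\gamma>1.785\). Since \(\sin^2(\alpha_2+\alpha_3)<u_0/2=1-\gamma/24\),
\[
 (\arctan x_2-\pi/4)+(\arctan x_3-\pi/4)=\pi/2-\alpha_2-\alpha_3>0.276 .
\]
By Lemma~\ref{lem:side}(a),(b), either one of \(\sigma_2,\sigma_3\) is at least \(0.03\), or their sum is at least \(0.73\cdot0.276^2/2>0.027\).
\end{proof}

For a long edge, \(h(u)=0\). Since \(u\geq u_0\) and \(3u^2/4-\nu>1.2\),
\begin{equation}\label{eq:U-prime}
 U'(\xi)\geq k_0-\gamma a^2+1.2\xi^2,\qquad k_0=\frac\gamma{24}+\frac{\gamma^2}{192}.
\end{equation}
We have \(k_0-\gamma/16\geq-1/48\). Integration over \([-x',x]\) gives
\begin{equation}\label{eq:U-sum}
 U(x)+U(x')>-0.0037 .
\end{equation}
This proves \eqref{eq:edge} if \(T\) or \(T'\) has another special side. Otherwise \(R(T)+R(T')=\Sigma-2\varepsilon\), where \(\Sigma\) is the sum of \(\sigma\) over the four outer sides. Now \eqref{eq:epsilon} and \eqref{eq:U-sum} prove \eqref{eq:edge} unless
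\begin{equation}\label{eq:critical}
 \Sigma<0.029\qquad\text{and}\qquad\gamma>1.72 .
\end{equation}
Let \(\mathcal M\) be the set of long edges for which this last case occurs. By Lemma~\ref{lem:side}(a), their outer sides are not short and have \(0.59\leq x_i\leq1.5\). These edges are therefore admissible.

The model for such an edge is the diagonal of a square whose vertices have alternating phases \(0\) and \(\frac12\). There the power diagram flips as \(z\) varies, and \(J(e)\) supplies the missing energy.

\begin{lemma}[The flip gain]\label{lem:flip}
Every \(e\in\mathcal M\) satisfies \(U(x)+U(x')+\Sigma+J(e)>2\varepsilon\).
\end{lemma}
\begin{proof}
Index the outer sides by \(i=1,\dots,4\), and use the notation \eqref{eq:pi}. By Lemma~\ref{lem:side},
\[
 \sigma_i\geq g(x_i)+\tfrac14(3x_i+x_i^3)\Bigl(u_i-\frac4{3+x_i^2}\Bigr)^2+\gamma x_i\varpi_i,
\]
where \(g\geq0\) on \([0.59,1.5]\) and \(g(x)\geq0.14(1-x)^2\) on \([0.59,1]\).

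We first bound \(D\). For \(x\leq1\), we have \(4/(3+x^2)-1\leq(1-x)/2\). Cauchy--Schwarz therefore gives \((u_i-1)_+^2\leq3.82\,\sigma_i\). This also holds for \(x_i\geq1\). Hence
\begin{equation}\label{eq:D}
 D\leq\frac12\sum_iu_i\leq2+\sqrt{3.82\,\Sigma}<2.34 .
\end{equation}

We next control the phases. We have \(\gamma\varpi_i<0.029/0.59<0.0492\), and \(0.14(1-x)^2\geq0.0492(0.9-x)\) for all \(x\). Thus \(\sigma_i\geq0.9\gamma\varpi_i\). By \eqref{eq:critical}, this gives \(r_i^2<0.041\) and \(\varpi_i\geq0.459r_i^2\).

After a vertical translation, the endpoints of \(e\) have phases \(\pm\phi\), and the opposite vertices have phases \(\frac12+\eta\) and \(\frac12+\eta'\). Since \(r_i<1/4\), the representatives can be chosen so that the four numbers \(r_i\) are \(|\eta\pm\phi|\) and \(|\eta'\pm\phi|\). With \(Z=4\phi^2+\eta^2+\eta'^2\), we obtain
\begin{equation}\label{eq:Sigma}
 \Sigma\geq0.413\gamma\sum_ir_i^2\geq0.413\gamma Z,\qquad Z<0.041,\qquad a^2\leq4\phi^2\leq Z .
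\end{equation}

Put \(b=x+x'\geq0\). The average of \(\dist(z-\varphi,\Z)^2\) over \(0.4\leq z\leq0.6\) is an even function of \(\varphi\), with second derivative at least \(-8\). It is therefore at least \(61/300-4\phi^2\) at \(\varphi=\pm\phi\). At \(\varphi=\frac12+\eta\), it is at most \(1/300+\eta^2\). Since \(\Delta\Delta'/D\leq D/4\), the average of \(\delta_e\) over this interval is at least
\[
 s(0.2-Z)-bD/4 .
\]
Apply \(\delta_+^3\geq3n^2\delta-2n^3\) on the interval, with \(n=s/7\). By \eqref{eq:D} and \eqref{eq:Sigma},
\begin{equation}\label{eq:J-lower}
 \begin{split}
 J(e)&\geq\frac{9.6\,s^3}{49D}\Bigl(0.2-\frac2{21}-Z\Bigr)-\frac{2.4}{49}\gamma b\\
 &\geq0.00877s^3-0.123\gamma Z-0.049\gamma b .
 \end{split}
\end{equation}
Also \(k_0>0.05\gamma\), so \eqref{eq:U-prime} gives
\[
 U(x)+U(x')\geq\gamma(0.05-Z)\,b .
\]

If \(b\leq0.28\), we add this inequality, \eqref{eq:Sigma} and \eqref{eq:J-lower}. Since \(0.413>0.123+0.28\), the sum is at least \(0.00877s^3\). This exceeds \(0.0718s^2-0.1282\geq2\varepsilon\) for \(0<s\leq1.46\), because the difference is decreasing and is positive at \(1.46\).

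If \(b\geq0.28\), we use \(J(e)\geq0\) and \(Z<0.05\). The sum is then at least
\[
 0.28\gamma(0.05-Z)+0.413\gamma Z\geq0.014\gamma>0.0718\gamma-0.1282 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:special}]
Lemmas~\ref{lem:obtuse-edge} and~\ref{lem:flip}, together with the discussion between them, prove \eqref{eq:edge} for every special edge. Sum over these edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lagrangian}]
Propositions~\ref{prop:triangle}, \ref{prop:ordinary} and~\ref{prop:special} give \(\LL(X)\geq0\) for a minimizer, and hence for every configuration. A configuration with \(\LL(X)=0\) is itself a minimizer. It has no special edge, and all its triangles are equilateral, with \(u_i=8s/9\) and \(t_i=1/3\). The points \(p_j\) therefore form a triangular lattice. The phases at two vertices of a triangle determine the phase at the third. Thus \(X\) is a translate of the lattice in the equality case of Lemma~\ref{lem:reduced}, which is BCC.
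\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:torus}]
Let \(\Gamma\) be the full period lattice of \(X\). We may take the short period to be primitive and vertical. Dilate so that \eqref{eq:parameters} holds. Then \(N=c\mathcal A/v\), and
\[
 \LL(X)=36\mathcal Av^{2/3}\bigl(G(X)-G_*\bigr).
\]
Theorem~\ref{thm:lagrangian} gives Theorem~\ref{thm:main}.

In the corollary, \(v\geq1/2\) and \(c=\sqrt3/2<2^{-1/6}\), so \eqref{eq:short} holds. The integral is at least \((N/2)\,3G_*v^{2/3}\geq19N/256\). Equality forces \(v=1/2\) and \(G(X)=G_*\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonperiodic}]
Dilate so that \eqref{eq:parameters} holds. Keep the strings of \(X\) that meet \(Q_R\), and add \(O(R)\) strings along the lateral boundary at unit spacing. Extend the result \(2R\Z^2\)-periodically to a set \(Y\). There is a constant \(C\) such that every lateral boundary point is within distance \(C\) of \(Y\).

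Fix \(M>0\), and let \(y\in Q_R\). If \(y\) is within distance \(M\) of the lateral boundary, then \(\dist(y,Y)\leq M+C\). Otherwise \(\dist(y,Y)\leq(1+C/M)\dist(y,X)\), since a segment from \(y\) to a discarded site crosses that boundary. Applying \(\LL(Y)\geq0\), we obtain
\[
 12\Bigl(1+\frac CM\Bigr)^2\liminf_{R\to\infty}\frac1{|Q_R|}\int_{Q_R}\dist(y,X)^2\,dy
 \geq\lambda-\frac{c\mu}v=36G_*v^{2/3}.
\]
Let \(M\to\infty\).
\end{proof}

\appendix
\section{Scalar estimates}\label{app:scalar}
We prove the two elementary lemmas used above. In both, \(0<\gamma\leq2.131\).

Let \(\bar B\) and \(\bar\nu\) be the values of \(B\) and \(\nu\) at \(\gamma=2.131\), and put
\[
 g(x)=\bar B+\bar\nu\arctan x-\frac{4x}{3+x^2}-\frac{2.131\,x}{16}.
\]

\begin{lemma}[Estimates for one side]\label{lem:side}
Let \(u\geq0.0675\), \(x\geq0\) and \(0\leq a\leq1/4\). The quantity \(\sigma\) in \eqref{eq:U} satisfies
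\begin{equation}\label{eq:sigma}
 \sigma\geq g(x)+\frac{3x+x^3}4\Bigl(u-\frac4{3+x^2}\Bigr)^2
 +\gamma x\Bigl(\frac1{16}-a^2\Bigr)-h(u)(1+x).
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] \(\sigma\geq0\), and \(\sigma\geq0.03\) unless \(u\geq0.365\) and \(0.59\leq x\leq1.5\).
\item[(b)] \(g(x)\geq0.14(1-x)^2\) on \([0.59,1]\), and \(g(x)\geq0.73(\arctan x-\pi/4)^2\) on \([1,\sqrt3]\).
\item[(c)] \(\sigma\geq0.07\) for \(2.4\leq x\leq7.7\), and \(\sigma\geq0.03+0.0002x\) for all \(x\geq2.4\).
\end{enumerate}
\end{lemma}
\begin{proof}
Completing the square in \(u\) gives \eqref{eq:sigma} as an identity if \(g\) is formed with the actual value of \(\gamma\). The coefficient of \(\gamma\) in \(g\) is \((1-x)/16+(\arctan x-\pi/4)/8\), which is nonpositive. This proves \eqref{eq:sigma}.

We have \(g(1)=0\) and
\[
 g'(x)=\frac{x^2-1}{x^2+1}\,k(x^2),\qquad k(y)=\frac{5y+3}{(3+y)^2}-\frac{2.131}{16}.
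\]
The function \(k\) increases up to \(y=9/5\) and then decreases. Hence \(k>0.2\) on \([0,9]\), \(k>0.289\) on \([0.59^2,1]\), and \(k>0.366\) on \([1,3]\). Integration proves (b). For its second assertion, use \(\tan^2\theta-1\geq4(\theta-\pi/4)\) for \(\theta\geq\pi/4\).

Thus \(g\) decreases on \([0,1]\) and increases on \([1,3]\), with \(g'>0.14\) on \([2.4,3]\). Both \(\arctan x\) and \(-4x/(3+x^2)\) are concave for \(x\geq3\), so \(g\) is concave there. Direct evaluation gives
\[
 \begin{array}{c|cccccccc}
 x&0.3&0.4&0.59&1.5&1.6&2.4&3&7.7\\\hline
 g(x)>&0.079&0.060&0.030&0.040&0.056&0.212&0.320&0.444
 \end{array}
\]
On \([2.4,7.7]\), it follows that \(\sigma\geq g(x)-0.04(1+x)\geq0.07\).

For \(x\geq7.7\), we have \(4/(3+x^2)<0.0675\). The right side of \eqref{eq:sigma} is then smallest at \(u=0.0675\) and \(a=1/4\). Hence
\[
 \sigma\geq0.0988+\bar\nu\arctan x+0.001139x^3-0.30453x .
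\]
This function has second derivative greater than \(0.04\) for \(x\geq7.7\). At \(x=9.2\), its value exceeds \(0.036\) and its derivative lies in \([-0.001,0]\). This proves (c).

It remains to prove (a) for \(x\leq2.4\). If \(u\geq0.365\), it follows from \(\sigma\geq g(x)\) and the table. For the other cases, write the square term in \eqref{eq:sigma} as
\[
 \frac{4x}{3+x^2}\Bigl(1-\frac{u(3+x^2)}4\Bigr)^2 .
\]
If \(u\leq0.15\), this term is at least \(0.205x\). Thus \(\sigma\geq g(x)+0.165x-0.04\geq0.039\), as is seen separately on \([0,0.3]\), \([0.3,0.59]\) and \([0.59,2.4]\).

If \(0.15\leq u<0.365\), then \(h(u)(1+x)<0.017\). The square term exceeds \(0.12\) on \([0.4,1.6]\), and \(g>0.056\) on the rest of \([0,2.4]\). This completes the proof.
\end{proof}

\begin{lemma}[Isosceles triangles]\label{lem:isosceles}
Let \(I\) be the function in \eqref{eq:I}, and put \(x=(1-y^2)/(2y)\) and \(u=2y\Delta\).
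\begin{enumerate}
\item[(a)] If \(3^{-1/2}\leq y\leq1\) and \(\Delta\leq0.85\), then \(I>0.026\).
\item[(b)] If \(0.658\leq y\leq0.825\), and if \(y\geq0.713\) or \(\gamma\geq1.37\), then \(I>0.0027\).
\item[(c)] Let \(0.825\leq y\leq2.117\) and \(u\leq u_0\). If \(y>1\), assume also that \(u(1+x^2)\leq2\). Then \(I>0\).
\end{enumerate}
\end{lemma}
\begin{proof}
Replace \(\mu\) by the right side of \eqref{eq:mu}. Then \(I\) is affine in \(\gamma\), and it is decreasing in \(\gamma\) when \(y\geq0.713\). The function \(P_y\) is convex for \(y\leq y_1=3^{-1/4}\) and concave for \(y\geq y_1\). Its derivative is at most \(2-\sqrt3\). On \([3^{-1/2},\infty)\), its maximum is \(P_1=2\).

In (a), \(I\) decreases in \(\Delta\), and \(P_y\geq2-0.27(1-y)\). At \(\Delta=0.85\), the resulting lower bound is affine in each of \(y\) and \(\gamma\). Its values at the four corners exceed \(0.026\).

For \(3^{-1/2}\leq y\leq1\), minimization over \(\Delta\) gives
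\[
 I\geq M(y,\gamma):=2.0641+0.0891\gamma-\frac4{P_y}-\frac{\gamma y}8 .
\]
The function \(M\) is concave in \(y\) on \([y_1,1]\). On \([0.658,y_1]\), replace \(P_y\) by its tangent line \(11\sqrt2/8+(y-2^{-1/2})/4\). This gives a concave minorant of \(M\). At \(\gamma=2.131\), the minorant exceeds \(0.008\) at \(0.658\) and at \(y_1\). Also
\[
 M(0.825,2.131)>0.009,\qquad M(0.925,2.131)>0.002 .
\]
For \(y<0.713\) and \(\gamma\geq1.37\), lowering \(\gamma\) from \(2.131\) costs at most \(0.761\cdot0.00685<0.0053\). This proves (b), and it proves (c) for \(y\leq0.925\). If \(\gamma\leq1.78\), then \(M(1,\gamma)>0\), so concavity proves (c) for all \(y\leq1\).

In the remaining cases, \(I\) decreases as a function of \(u\) throughout the allowed range. For \(y\geq1\), this follows from \(P_y\leq2\) and \(u\leq2\). For \(0.925\leq y\leq1\) and \(\gamma\geq1.78\), it follows from \(u_0<1.852<4y/P_y\). We may therefore take \(u\) maximal.

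Suppose first that \(u=u_0=2-\omega\), where \(\omega=\gamma/12<0.1776\). With \(r=\sqrt{1+x^2}\),
\[
 I=\mu+\tfrac12u^2(2x+x^3+r^3)-2u(x+r)-\tfrac\gamma8(r-x).
\]
The inequalities \(r^3\geq1+3x^2/2\) and \(r\leq1+x^2/2\) give
\[
 I\geq\Bigl(0.0641-0.0359\gamma+\frac{\omega^2}2\Bigr)
 -\Bigl(\frac\omega2-\omega^2\Bigr)x
 +\Bigl(1-\frac{11\omega}4+\frac{3\omega^2}4\Bigr)x^2+\frac{u^2x^3}2 .
\]
The first bracket exceeds \(0.0033\), the second lies in \([0,0.0573]\), and the third exceeds \(0.535\). For \(x\geq0\), we obtain \(I>0.0033-0.0573^2/2.14>0\). For \(x<0\), the constraint \(u(1+x^2)\leq2\) gives \(u^2|x|/2\leq(2-\omega)^{3/2}\sqrt\omega/2<0.52\). Thus \(I>0\) again.

Suppose finally that \(y>1\) and \(u=2/(1+x^2)\leq u_0\). Put \(n=(y^2-1)/(y^2+1)<0.6352\). Then \(u=2(1-n^2)\), \(\gamma\leq24n^2\), and
\[
 I=0.0641-0.0359\gamma+2\bigl(1-\sqrt{1-n^2}\bigr)+2n^3\sqrt{1-n^2}-\frac\gamma8(y-1).
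\]
We may increase \(\gamma\) to \(\min\{24n^2,2.131\}\). If \(\gamma=24n^2\), then \(u=u_0\), and the preceding case applies. Otherwise \(\gamma=2.131\) and \(n>0.297\). The power series of \(y=\sqrt{(1+n)/(1-n)}\) has positive coefficients, so evaluation at the right endpoint gives \(y-1\leq n+1.2n^2\). Therefore
\[
 I\geq0.68n^2+1.54n^3-0.2664n-0.0125 .
\]
The right side is positive at \(n=0.297\) and increasing beyond it.
\end{proof}

\end{document}
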